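\documentclass{amsart}
\usepackage{amssymb}

\title{Weyl group invariants which are not characteristic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{55R40}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ht}{\widehat{H}}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\gr}{\mathrm{gr}}

\begin{document}

\begin{abstract}
For every odd prime $p$, we give compact connected semisimple Lie groups $G$ such that the restriction from the cohomology of $BG$ to the Weyl group invariants of the cohomology of $BT$ is not an epimorphism, neither mod $p$ nor integrally at $p$. The normalizer of the maximal torus can be taken to split, which answers a question of Crowley and Gu. The mod $p$ restriction fails to be an epimorphism even for some groups whose fundamental group is $\Z/p$.
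\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime and $H^*(X)$ stands for cohomology with coefficients in $\F$. Given a compact connected Lie group $G$, we fix a maximal torus $T$ and put $W=N_G(T)/T$. The restriction of a characteristic class to $BT$ is invariant under $W$, so that the map $\eta:BT\to BG$ gives homomorphisms
\[
\eta^*:H^*(BG)\to H^*(BT)^W,\qquad
\eta^*_{\Z}:H^*(BG;\Z)\to H^*(BT;\Z)^W.
\]
The problem of deciding whether every invariant is a characteristic class goes back to Borel \cite{borel}.

The homomorphism $\eta^*_{\Z}$ is a rational isomorphism, and $\eta^*$ is an isomorphism when $H_*(G;\Z)$ has no $p$-torsion. In the presence of $p$-torsion, Toda \cite{toda} showed that $\eta^*$ is an epimorphism for $(G,p)=(F_4,3)$. Kameko and Mimura \cite{km} proved the same for $(PU(p),p)$, $(E_6,3)$, $(E_7,3)$ and $(E_8,5)$, and conjectured it for all simply-connected simple groups. With integer coefficients, there are the positive results of Vistoli \cite{vistoli} for $PU(p)$ and of Crowley and Gu \cite{cg} for $PU(n)$.

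In the other direction, Feshbach \cite{feshbach} found that $\eta^*_{\Z}$ is not an epimorphism for $\mathrm{Spin}(12)$, and Benson and Wood \cite{bw} determined the spin groups for which this happens. In these examples the cokernel is $2$-primary and the extension $T\to N_G(T)\to W$ does not split. Crowley and Gu asked whether $\eta^*_{\Z}$ is an epimorphism whenever this extension splits \cite[Question~1.11]{cg}. As far as we know, no failure at an odd prime has been recorded for a connected group. We show that there are failures at every odd prime.

Let $\mu_p$ be the group of $p$-th roots of unity. It is a central subgroup of $SU(n)$ when $p$ divides $n$.

\begin{theorem}\label{main1}
Suppose that $p^3$ divides $n$ and that $k\geq 2p+1$. Let
\[
G=SU(n)^k/Z,\qquad Z=\{(z_1,\dots,z_k)\in\mu_p^k\;|\;z_1\cdots z_k=1\}.
\]
Then $H^*(BT;\Z)^W$ contains an element whose mod $p$ reduction is not in the image of $\eta^*$. In particular, $\eta^*$ is not an epimorphism and the cokernel of $\eta^*_{\Z}$ has $p$-torsion.
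\end{theorem}

For $n$ odd, multiplying a permutation matrix by its sign embeds the symmetric group in $SU(n)$. Hence $N_G(T)=T\rtimes W$, and the question of Crowley and Gu has a negative answer.

The fundamental group in Theorem~\ref{main1} has rank at least $2p$. One might still hope that the conjecture of Kameko and Mimura extends to groups which are close to being simply connected. Our second theorem shows that dividing a group with torsion-free homology by a single central subgroup of order $p$ can already destroy surjectivity.

\begin{theorem}\label{main2}
There are integers $h$ and $k_0$, depending only on $p$, with the following property. Suppose that $p^h$ divides $n$ and that $k\geq k_0$. Let
\[
G=SU(n)^k/Z,\qquad Z=\{(z,\dots,z)\;|\;z\in\mu_p\},
\]
so that $\pi_1(G)=\Z/p$. Then $\eta^*$ is not an epimorphism.
\end{theorem}

Our groups are not simple. We do not decide the problem for simple groups, and the conjecture in \cite{km} is not affected.

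The proofs require no computation of $H^*(BG)$ or of $H^*(BT)^W$. We reduce the problem to the Leray--Serre spectral sequence of a subgroup $T\rtimes\Gamma$, where $\Gamma$ is an elementary abelian $p$-group. The closest earlier work is that of Totaro \cite{totaro}, who showed, in response to Benson and Feshbach \cite{bf}, that the spectral sequence of a split extension with kernel a torus need not collapse. Here the action on the torus has to come from a connected group, and the differential has to start on the edge. We first find differentials in Tate cohomology, by summing Steenrod's formula for the $p$-th power over cyclic subgroups of $\Gamma$. Then we use the other factors of $G$ to move them to the edge. For Theorem~\ref{main2}, the main work is to show that the class which dies in the spectral sequence is not zero to begin with.

In \S2, we make the reduction to $T\rtimes\Gamma$. In \S3, we set up the spectral sequence. In \S4, we obtain relations among classes coming from $K(\Z,3)$ and deduce Theorem~\ref{main1}. In \S5, we prove a non-vanishing result for the cohomology of symmetric powers, Proposition~\ref{nonvanishing}. In \S6, we combine it with the relations of \S4 to get Theorem~\ref{main2}.

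\section{The Weyl group and semidirect products}

For the moment, $G$ is any compact connected Lie group. The following lemma is an elementary form of the passage to centralizers by means of Lannes' functor \cite{lannes}; compare Dwyer and Wilkerson \cite{dw}. We give a direct proof because we need to keep track of integral classes.

\begin{lemma}\label{localization}
Let $\Gamma\subset N_G(T)$ be a finite subgroup with $\Gamma\cap T=1$, and let $E=\{t\in T^\Gamma\;|\;t^p=1\}$. Suppose that $\Gamma$ is the pointwise stabilizer of $E$ in $W$. Let $\Lambda=\Z$ or $\F$. If $H^*(BT;\Lambda)^\Gamma$ contains an element whose mod $p$ reduction does not come from $H^*(B(T\rtimes\Gamma))$, then so does $H^*(BT;\Lambda)^W$.
\end{lemma}

\begin{proof}
We regard $H^*(BT;\Fb)$ as the ring of polynomial functions on $T[p]\otimes\Fb$, where $T[p]$ is the $p$-torsion subgroup. Let $J$ be the image of $H^*(B(T\rtimes\Gamma);\Fb)$, a graded subring. Suppose that $J$ contains the reductions of all elements of $H^*(BT;\Lambda)^W$. Let $f$ be the reduction of an element of $H^{2d}(BT;\Lambda)^\Gamma$. We have to show that $f\in J$.

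By the hypothesis on $E$, there is a point $e\in E\otimes\Fb$ whose stabilizer in $W$ is $\Gamma$. Since $E$ is central in $T\rtimes\Gamma$, multiplication $E\times(T\rtimes\Gamma)\to T\rtimes\Gamma$ is a homomorphism. Pulling back along it and evaluating the polynomial part of $H^*(BE;\Fb)$ at $e$, we see that $J$ is stable under $F(x)\mapsto F(e+x)$.

Choose a polynomial $g$ such that $g-1$ vanishes to order greater than $d$ at $e$, and $g$ vanishes to order greater than $d$ at the other points of $We$. The product $u=\prod_{\gamma\in\Gamma}\gamma g$ has the same properties. It is an $\Fb$-linear combination of reductions of integral $\Gamma$-invariants, as one sees by treating the coefficients of $g$ as indeterminates. Therefore
\[
F=\sum_{w\in W/\Gamma}w(uf)
\]
lies in $J$, and so does $F(e+x)$. The latter agrees with $f(e+x)$ in polynomial degrees at most $d$. Its component of polynomial degree $d$ is thus $f$, and $f\in J$.
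\end{proof}

For a non-empty finite set $X$, consider the torus $U(1)^X$ of diagonal matrices. Let $PT_X$ be its quotient by the scalars, and let $ST_X$ be the kernel of the determinant. If $p$ divides $|X|$, let $T_X=ST_X/\mu_p$.

Now let $G=SU(n)^k/Z$ with $k\geq2$ and $Z$ as in either theorem. Let a nontrivial elementary abelian $p$-group $\Gamma$ act freely on $X=\{1,\dots,n\}$. We embed $\Gamma$ in $G$ by using the same permutation matrices in each factor. There are $\Gamma$-equivariant isomorphisms
\begin{equation}\label{torus}
T\cong T_X^{k-1}\times ST_X \quad\mbox{in Theorem~\ref{main1},}\qquad
T\cong T_X\times ST_X^{k-1}\quad\mbox{in Theorem~\ref{main2}.}
\end{equation}
They send $(d_1,\dots,d_k)$ to $(d_1,\dots,d_{k-1},d_1\cdots d_k)$ and to $(d_1,d_2/d_1,\dots,d_k/d_1)$, respectively.

\begin{lemma}\label{stabilizer}
This subgroup $\Gamma$ satisfies the hypothesis of Lemma~{\rm\ref{localization}}.
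\end{lemma}

\begin{proof}
Suppose that $(\sigma_1,\dots,\sigma_k)\in W$ fixes $E$ pointwise. If $d:X\to\mu_p$ is constant on the orbits, then $(1,\dots,d,\dots,1)$ represents an element of $E$. No element of $Z$ has exactly one nontrivial coordinate. Hence $\sigma_id=d$, and each $\sigma_i$ preserves each orbit.

Identify each orbit with $\Gamma$, so that a character $\chi$ of $\Gamma$ defines an element of $ST_X$. Let $\zeta$ generate $\mu_p$. If $(\zeta^{r_1},\dots,\zeta^{r_k})\in Z$, then $(\chi^{r_1},\dots,\chi^{r_k})$ represents an element of $E$, and so
\[
\bigl((\sigma_1\chi/\chi)^{r_1},\dots,(\sigma_k\chi/\chi)^{r_k}\bigr)\in Z.
\]
For a given $i$ we may take $r_i=1$. Thus $\sigma_i\chi/\chi$ is a scalar for all $\chi$, which means that $\sigma_i$ is the action of an element $\gamma_i\in\Gamma$. In the case of Theorem~\ref{main1}, take $r_i=1$, $r_j=-1$ and the other exponents zero. In the case of Theorem~\ref{main2}, take all exponents equal to $1$. In both cases we get $\gamma_i=\gamma_j$.
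\end{proof}

\section{The spectral sequence}

From here on, $\Gamma$ is an elementary abelian $p$-group. Cochain complexes with $\Gamma$-action are regarded as objects of the derived $\infty$-category, and they are taken over $\F$ unless $\Z$ is indicated. We write $H^*(\Gamma;Y)$ and $\Ht^*(\Gamma;Y)$ for cohomology and Tate cohomology. Tate cohomology depends only on the image of $Y$ in the stable module category. For $\Gamma\neq1$ and $l\geq0$, we identify $\Ht^{-l-1}(\Gamma)$ with $H_l(\Gamma)$. In negative degrees, multiplication by $H^*(\Gamma)$ is then the cap product.

Let $T$ be any torus with an action of $\Gamma$. The truncations
\[
R_a(T)=\tau_{\leq 2a}C^*(BT)\qquad(a\geq0)
\]
form a filtered $E_\infty$-algebra with $\Gamma$-action, and $\gr_aR(T)=H^{2a}(BT)[-2a]$. It is the mod $p$ reduction of its integral version $R_a(T;\Z)$. We have connecting homomorphisms
\[
\delta:\Ht^s(\Gamma;H^{2b}(BT))\to\Ht^{s+2b+1}(\Gamma;R_{b-1}(T)).
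\]
We say that a class $z$ is \emph{obstructed} if $\delta z\neq0$. This means that $z$ supports a differential in the Tate version of the Leray--Serre spectral sequence of $BT\to B(T\rtimes\Gamma)\to B\Gamma$.

\begin{lemma}\label{edge}
If the class of $f\in H^{2b}(BT)^\Gamma$ in $\Ht^0$ is obstructed, then $f$ does not come from $H^{2b}(B(T\rtimes\Gamma))$.
\end{lemma}

\begin{proof}
We have $H^{2b}(B(T\rtimes\Gamma))=H^{2b}(\Gamma;R_b)$. A lift of $f$ to this group would give a lift of its class to $\Ht^{2b}(\Gamma;R_b)$.
\end{proof}

The next lemma is the familiar sparseness coming from the power maps of a torus.

\begin{lemma}\label{sparse}
If $y\in\Ht^*(\Gamma;R_a)$ has nonzero image in $\Ht^*(\Gamma;\gr_aR)$, then it has nonzero image in $\Ht^*(\Gamma;R_{a+p-2})$.
\end{lemma}

\begin{proof}
Let $g$ be a primitive root mod $p$. The $g$-th power map of $T$ induces an endomorphism $\psi$ which is multiplication by $g^b$ on $\gr_bR$. The operator $\prod_{b=a+1}^{a+p-2}(\psi-g^b)$ is zero on $\Ht^*(\Gamma;R_{a+p-2}/R_a)$ and invertible on $\Ht^*(\Gamma;\gr_aR)$. So the connecting homomorphism between these groups is zero, and $\Ht^*(\Gamma;\gr_aR)$ injects into $\Ht^*(\Gamma;R_{a+p-2}/R_{a-1})$.
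\end{proof}

Factors $ST_X$ allow us to move an obstructed class from positive degree to the edge.

\begin{lemma}\label{shift}
Let $X$ be a non-empty finite free $\Gamma$-set and let $0\leq s\leq r$. If $T$ has an obstructed class in $\Ht^s$, then $T\times ST_X^r$ has an obstructed class in $\Ht^0$.
\end{lemma}

\begin{proof}
Put $n=|X|$ and $L=H^2(BST_X)=\F[X]/\F$. For $x\in X$, let $\delta_x$ be the indicator function of $x$. The paths
\[
t\mapsto\exp\bigl(2\pi\sqrt{-1}\,t(\delta_x-1/n)\bigr)\qquad(0\leq t\leq1)
\]
in $ST_X$ all have the same end points. They define an equivariant based map from the unreduced suspension $SX$ to $ST_X$, which is an isomorphism on $H_1$. The adjoint $\Sigma SX\to BST_X$ gives an equivariant map $\widetilde C^*(BST_X)\to L[-2]$ which is an isomorphism on $H^2$. Since $L[-2]$ is also the bottom truncation of $\widetilde C^*(BST_X)$, it is a direct summand.

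It follows that $C^*(BT)\otimes L^{\otimes s}[-2s]$ is a direct summand of $C^*(B(T\times ST_X^r))$, and this splitting passes to the truncations. Since $\F[X]$ is free, we have $\Ht^i(\Gamma;Y\otimes L^{\otimes s})\cong\Ht^{i+s}(\Gamma;Y)$, naturally in $Y$. The lemma follows.
\end{proof}

\section{Cohomology of $K(\Z,3)$}

Recall that
\[
H^*(K(\Z,3))=\Lambda(\lambda_0,\lambda_1,\dots)\otimes\F[e_1,e_2,\dots],
\]
where $\lambda_0$ is the fundamental class, $\lambda_{j+1}=\wp^{p^j}\lambda_j$ and $e_j=\beta\lambda_j$. In particular $e_0=0$. The total reduced power is given by
\begin{equation}\label{power}
\wp\lambda_j=\lambda_j+\lambda_{j+1},\qquad
\wp e_j=e_j+e_{j-1}^p+e_{j+1}+e_j^p.
\end{equation}
Indeed, Steenrod operations preserve primitives. The primitives are spanned by the classes $\lambda_j$ and $e_j^{p^i}$, which have distinct degrees and are detected on $B(\Z/p)^2$ by
\[
\lambda_j\mapsto v^{p^j}dx-x^{p^j}dv,\qquad e_j\mapsto v^{p^j}x-vx^{p^j}.
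\]
There \eqref{power} is immediate. Here and below, $dv$ and $dx$ are classes of degree $1$ with Bocksteins $v$ and $x$.

We give $\lambda_j$ and $e_j$ the \emph{weight} $p^j$, and extend the weight additively to monomials. A monomial $m$ of weight $a>0$ satisfies
\begin{equation}\label{range}
2a+1\leq\deg m\leq 2a+2a/p+1.
\end{equation}
We put $V_X=H^2(BPT_X)=\mathrm{Ker}(\F[X]\to\F)$. Both $V_X$ and $R(PT_X)$ are covariant functors of the non-empty finite set $X$.

\begin{lemma}\label{filtration}
There is a filtered $E_\infty$-algebra $K$ with colimit $C^*(K(\Z,3))$ such that $H^*(K_a)$ maps isomorphically onto the span of the monomials of weight at most $a$. There is a map of filtered $E_\infty$-algebras $K\to R(PT_X)$, natural in $X$.
\end{lemma}

\begin{proof}
The bar construction $[q]\mapsto BU(1)^X\times(BS^1)^q$ for the action of the scalars has realization $BPT_X$. It maps to $[q]\mapsto(BS^1)^q$, which has realization $K(\Z,3)$. Apply $\tau_{\leq2a}C^*$ in each simplicial degree and totalize. The cohomology of the $a$-th graded piece is computed by the cobar complex over $H^*(BS^1)$ in internal degree $2a$.

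For the first simplicial space, this cohomology is $H^{2a}(BPT_X)$, since $U(1)^X\cong S^1\times PT_X$. So the natural map from $R_a(PT_X)$ to the totalization is an equivalence.

Let $K_a$ be the totalization for the second simplicial space. The dual of $H^*(BS^1)$ is a divided power algebra. Hence $H^*(\gr K)=\mathrm{Cotor}_{H^*(BS^1)}(\F,\F)$ has a basis with the same degrees and weights as the monomials above. Comparing dimensions, we see that the spectral sequence of the filtration collapses, so that $H^*(K_a)$ injects into $H^*(K(\Z,3))$. For $a>0$, the complex $\gr_aK$ has no cohomology in degrees at most $2a$. Therefore $\lambda_j$ and $e_j$ lie in $H^*(K_{p^j})$. Thus $H^*(K_a)$ contains the monomials of weight at most $a$, and they span it for reasons of dimension.
\end{proof}

If $\Gamma$ acts on $X$, then a class in $H^*(K_a)$ defines a class in $H^*(\Gamma;R_a(PT_X))$, for which we use the same symbol. By construction, $\lambda_0$ is the reduction of the class of the central extension
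\[
S^1\to U(1)^X\rtimes\Gamma\to PT_X\rtimes\Gamma.
\]
Its image in $H^1(\Gamma;V_X)$ is, up to sign, the class of $0\to V_X\to\F[X]\to\F\to0$. So $\lambda_0:\F[-1]\to V_X$ is an isomorphism in the stable category when $X$ is free.

\begin{lemma}\label{split}
Let $\Gamma\neq1$, let $X$ be a free $\Gamma$-set whose number of orbits is a positive multiple of $p$, and choose an orbit $\Gamma\subset X$. Then $T_X\to PT_X\to PT_\Gamma$ induces maps
\[
H^{2a}(BPT_\Gamma)\to H^{2a}(BT_X)
\]
which are split monomorphisms in the stable category.
\end{lemma}

\begin{proof}
There is an equivariant retraction $X\to\Gamma$, so the symmetric power $S^aV_\Gamma$ is a summand of $S^aV_X$. Let $c\in V_X$ be the sum of all elements of $X$. It is the norm of a sum of orbit representatives, and that sum lies in $V_X$. Hence multiplication by $c$ from $S^{a-1}V_X$ to $S^aV_X$ factors through a free module. It is injective with cokernel $S^a(V_X/c)$, so that $S^aV_X\to S^a(V_X/c)$ is a split monomorphism in the stable category. The characters of $T_X$ are the elements of $\Z[X]/\Z c$ whose coefficient sum is divisible by $p$. Therefore $V_X\to V_X/c$ factors through $H^2(BT_X)$.
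\end{proof}

Next, we recall the norm of Evens \cite{evens}. Let $C$ be a group of order $p$, with $H^*(C)=\Lambda(dv)\otimes\F[v]$. For a complex $Y$ with an action of $\Gb$, let $NY=Y^{\otimes p}$, where $\Gb$ acts diagonally and $C$ permutes the factors cyclically. If $A$ is a filtered $E_\infty$-algebra with an action of $C\times\Gb$, multiplying the translates under $C$ gives an equivariant map $NA_a\to A_{pa}$. So a class $z\in H^d(\Gb;A_a)$ has a norm $N(z)\in H^{pd}(C\times\Gb;A_{pa})$. The norm is natural in $A$ and multiplicative up to sign.

For $m\in H^d(K_a)$ and the trivial action, the norm is Steenrod's $p$-th power. By \cite[Chapter~VII]{se} and the injectivity in Lemma~\ref{filtration}, we have, up to a nonzero scalar,
\begin{equation}\label{steenrod}
N(m)=v^{(p-1)d/2}\sum_{0\leq i\leq d/2}(-1)^iv^{-(p-1)i}
\bigl(\wp^im\pm v^{-1}dv\,\beta\wp^im\bigr)
\end{equation}
in $H^*(C)\otimes H^*(K_{pa})$.

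\begin{proposition}\label{relation}
Let $\Gamma=\Gamma_1\times\Gamma_2$, let $w\in H_l(\Gamma_2)\subset\Ht^{-l-1}(\Gamma)$ and let $m\in H^d(K_a)$. Suppose that $d>2a+l$ and that the rank of $\Gamma_1$ is greater than $d/2$. Then
\[
w\cdot\wp^jm=0\quad\mbox{in }\Ht^*(\Gamma;R_{pa}(PT_\Gamma))
\]
for every $j\geq0$.
\end{proposition}

\begin{proof}
We may assume $m\neq0$, so that $d\geq3$ and $\Gamma_1$ has rank at least $2$. Let $B$ be the $l$-skeleton of a model of $E\Gamma_2$ of finite type, and lift $w$ to $H_l(B/\Gamma_2)$. Let $C\subset\Gamma_1$ have order $p$, and let it act trivially on $B$.

The group $H^d(\Gamma_2;C^*(B)\otimes R_a)$ is zero, because $d>2a+l$. By naturality of the norm, the class \eqref{steenrod} vanishes in $H^*(C\times\Gamma_2;C^*(B)\otimes R_{pa})$. In other words, its composite with the augmentation $C_*(B)\to\F$ is null. So it annihilates the image of
\[
\Ht^*(C)\otimes H_*(B/\Gamma_2)=\Ht^*(C\times\Gamma_2;C_*(B))\to\Ht^*(C\times\Gamma_2).
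\]
The equality holds because $C_*(B)$ is a finite free complex over $\Gamma_2$. Let $\pi_C$ be this map followed by the transfer to $\Ht^*(\Gamma)$. Multiply \eqref{steenrod} by the image of $dv\,v^{-1+(p-1)(j-d/2)}\otimes w$ and apply the transfer. Since $dv^2=0$, we obtain
\begin{equation}\label{sum}
\sum_{0\leq i\leq d/2}(-1)^i\,\pi_C\bigl(dv\,v^{-1-(p-1)(i-j)}\otimes w\bigr)\cdot\wp^im=0.
\end{equation}

For $i<j$, the argument of $\pi_C$ comes from ordinary cohomology. The transfer from the proper direct factor $C\times\Gamma_2$ is zero on ordinary cohomology with trivial coefficients. So these terms vanish.

For $t=i-j\geq0$, the coefficient of $\wp^im$ is the homology class $\gamma_{C,t}\times w$, up to a sign independent of $C$. Here $\gamma_{C,t}\in H_{2(p-1)t}(\Gamma_1)$ is the image of the class dual to $v^{(p-1)t}$. The number of subgroups $C$ is $1$ mod $p$, so that $\sum_C\gamma_{C,0}=1$.

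Let $0<t\leq d/2$. A monomial of even degree which involves an exterior generator of $H^*(\Gamma_1)$ restricts to zero on each $C$. A homogeneous polynomial $\varphi$ of degree $(p-1)t$ on $\Gamma_1$ satisfies
\[
\Bigl\langle\varphi,\sum_C\gamma_{C,t}\Bigr\rangle=-\sum_{c\in\Gamma_1}\varphi(c)=0.
\]
The last equality is the one used in the Chevalley--Warning theorem: since $t$ is less than the rank, each monomial of $\varphi$ has an exponent less than $p-1$. Hence $\sum_C\gamma_{C,t}=0$. Summing \eqref{sum} over all $C$ gives the proposition.
\end{proof}

We can now prove the first theorem.

\begin{proof}[Proof of Theorem~{\rm\ref{main1}}]
Let $\Gamma=(\Z/p)^2$ act freely on $X=\{1,\dots,n\}$. The number of orbits is divisible by $p$. By \eqref{torus}, the torus $T$ has at least $2p$ factors $T_X$.

Let $\lambda^{(i)}\in H^3(\Gamma;R_1(T))$ be the pull-back of $\lambda_0$ along the $i$-th projection $T\to T_X\to PT_\Gamma$. Over $T_X\rtimes\Gamma$, the central extension by $S^1$ is induced from
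\[
\mu_p\to ST_X\rtimes\Gamma\to T_X\rtimes\Gamma.
\]
Moreover, $H^*(\Gamma;R_1(T))=H^*(B(T\rtimes\Gamma))$ in degrees at most $3$. Hence $\lambda^{(i)}=\beta u^{(i)}$ for some $u^{(i)}\in H^2(\Gamma;R_1(T))$.

Let $\epsilon$ generate $\Ht^{-1}(\Gamma)$. Its integral Bockstein is killed by $p$ in $\Ht^0(\Gamma;\Z)=\Z/p^2$, so that $\beta\epsilon=0$. Apply Proposition~\ref{relation} with $\Gamma_2=1$, $m=\lambda_0$ and $j=0$. It shows that $\epsilon\lambda^{(1)}$ vanishes in $\Ht^*(\Gamma;R_p(T))$. Therefore the class
\[
\epsilon\,\lambda^{(1)}\cdots\lambda^{(2p-1)}u^{(2p)}\in\Ht^{6p-2}(\Gamma;R_{2p}(T))
\]
vanishes in $\Ht^*(\Gamma;R_{3p-1}(T))$. Let $\widetilde y\in\Ht^{6p-1}(\Gamma;R_{2p}(T;\Z))$ be its integral Bockstein. Then $\widetilde y$ vanishes in $\Ht^*(\Gamma;R_{3p-1}(T;\Z))$. So there is an invariant
\[
f\in H^{6p-2}(BT;\Z)^\Gamma
\]
such that $\delta f$ is the image of $\widetilde y$ in $\Ht^{6p-1}(\Gamma;R_{3p-2}(T;\Z))$.

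The reduction of $\widetilde y$ is $y=\pm\epsilon\,\lambda^{(1)}\cdots\lambda^{(2p)}$. By Lemma~\ref{split}, the map $\lambda_0:\F[-1]\to H^2(BT_X)$ is a split monomorphism in the stable category, and hence so is its $2p$-th tensor power. As $H^2(BT_X)^{\otimes2p}$ is a summand of $H^{4p}(BT)$, the image of $y$ in $\Ht^*(\Gamma;\gr_{2p}R(T))$ is not zero. By Lemma~\ref{sparse}, its image in $\Ht^*(\Gamma;R_{3p-2}(T))$ is not zero either. Thus the reduction of $f$ is obstructed. The theorem follows from Lemmas~\ref{edge}, \ref{stabilizer} and \ref{localization}.
\end{proof}

\section{Cohomology of symmetric powers}

The argument above uses $2p$ copies of $T_X$, whereas the group in Theorem~\ref{main2} provides only one. To apply Lemma~\ref{shift} instead, we need classes $w\cdot m$ which are nonzero in large positive degrees of $\Ht^*(\Gamma;S^aV_\Gamma)$. We call a product of $l$ elements of $H^1(\Gamma)$ an \emph{$l$-product}. This section is devoted to the following proposition.

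\begin{proposition}\label{nonvanishing}
For every $\theta>2/p^2$ there is an integer $a_0$ with the following property. For every $\Gamma$, every $a\geq a_0$ and every $l\geq\theta a$, each $l$-product annihilates the kernel of
\[
\Ht^*(\Gamma)\otimes H^*(\gr_aK)\to\Ht^*(\Gamma;\gr_aR(PT_\Gamma)).
\]
\end{proposition}

Let $Y_a=Y_a(\Gamma)$ be the cofibre of $\gr_aK\to\gr_aR(PT_\Gamma)$, and let $\E_a=\E_a(\Gamma)$ be the algebra $Y_a^\vee\otimes Y_a$. The kernel in the proposition is a quotient of $\Ht^{*-1}(\Gamma;Y_a)$. So it suffices to show that $l$-products map to zero in the ring $\Ht^*(\Gamma;\E_a)$.

We have $Y_0=0$. By \eqref{range}, the cohomology of $Y_a$ lies in degrees between $2a$ and $2a+2a/p$. Hence $\E_a$ has no cohomology in degrees greater than $2a/p$.

Firstly, we recall local cohomology. The polynomial subalgebra of $H^*(\Gamma)$ generated by $\beta H^1(\Gamma)$ is a ring of functions on $\A_\Gamma=\Gamma\otimes\Fb$. All open and closed subsets will be defined by homogeneous elements of this ring. Since $\Gamma$ is a $p$-group, taking cochains of $\Gamma$ identifies the complexes having finite-dimensional cohomology with the perfect modules over $A_\Gamma=C^*(B\Gamma)$, compatibly with tensor products.

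For an open set $U$ and a closed set $F$, the \v{C}ech and stable Koszul complexes \cite{gm} define $H^*(\Gamma)$-modules $H^*(U;Y)$ and $H^*_F(U;Y)$. They satisfy excision and fit into exact sequences
\begin{equation}\label{les}
H^{i-1}(U\setminus F;Y)\to H^i_F(U;Y)\to H^i(U;Y)\to H^i(U\setminus F;Y).
\end{equation}
We have $H^*(\A_\Gamma;Y)=H^*(\Gamma;Y)$. By Greenlees \cite{greenlees}, we also have
\[
H^i(\A_\Gamma\setminus0;Y)=\Ht^i(\Gamma;Y),\qquad H^i_0(\A_\Gamma;Y)=H_{-i}(\Gamma;Y).
\]
In particular,
\begin{equation}\label{amplitude}
H^i_0(\A_\Gamma;\E_a)=0\quad\mbox{for }i>2a/p.
\end{equation}
The ring $H^*(U;\E_a)$ acts on $H^*(U';\E_a)$ and $H^*_F(U';\E_a)$ for all $U'\subset U$.

Secondly, we describe $Y_a$ on an affine chart. Write $\Gamma=C\times\Gb$ with $C$ of order $p$, and let $D(v)=\{v\neq0\}$. Complexes induced from $\Gb$ become zero when $v$ is inverted. For a cofibre sequence $Y'\to Y\to Y''$, the complex $NY$ has a filtration whose extreme quotients are $NY'$ and $NY''$ and whose other quotients are induced from $\Gb$. So $N$ becomes exact after inverting $v$. This is the well-known argument of \cite[Proposition~III.1.1]{ns}.

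Being exact and symmetric monoidal, this functor is extension of scalars along a map of $E_\infty$-rings $A_{\Gb}\to A_\Gamma[v^{-1}]$. On cohomology, this map is the norm up to units. By Steenrod's formula for $B\Gb$, for $dx\in H^1(\Gb)$ we have, up to units,
\begin{equation}\label{artin}
N(dx)=dx\pm v^{-1}dv\,x,\qquad N(x)=x^p-v^{p-1}x.
\end{equation}

Let $\rho:D(v)\to\A_{\Gb}$ be the map with $\rho^*x=x^p-v^{p-1}x$. Extension of scalars commutes with \v{C}ech and Koszul complexes. Thus we get maps
\[
N:H^*(U;Y)\to H^*(\rho^{-1}U;NY),\qquad
N:H^*_F(U;Y)\to H^*_{\rho^{-1}F}(\rho^{-1}U;NY),
\]
compatible with products and with \eqref{les}. For a subgroup $\overline B\subset\Gb$, we have
\begin{equation}\label{preimage}
\rho^{-1}(\A_{\overline B})=\bigcup_B\A_B\cap D(v),
\end{equation}
where $B$ runs over the subgroups of $\Gamma$ not contained in $\Gb$ with $B\cap\Gb=\overline B$.

\begin{lemma}\label{chart}
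After inverting $v$, the complex $Y_a(\Gamma)$ is a finite direct sum of shifts of complexes $NY_b(\Gb)$ with $b\leq a/p$.
\end{lemma}

\begin{proof}
For $i=pj+\varepsilon$ with $j\geq0$ and $\varepsilon\in\{0,1\}$, put $m_i=\lambda_0^\varepsilon e_1^j$. It has weight $i$. The inclusion $\Gb\subset\Gamma$, multiplication of the translates under $C$, and multiplication by $m_i$ give a commutative square
\[
\begin{array}{ccc}
\displaystyle\bigoplus_{pb+i=a}N(\gr_bK)[-\deg m_i]&\longrightarrow&\gr_aK\\
\downarrow&&\downarrow\\
\displaystyle\bigoplus_{pb+i=a}N(\gr_bR(PT_{\Gb}))[-\deg m_i]&\longrightarrow&\gr_aR(PT_\Gamma),
\end{array}
\]
where $i\equiv0,1\bmod p$ in both sums. It suffices to show that the two rows become equivalences.

By \eqref{power} and \eqref{steenrod}, in $H^*(C)[v^{-1}]\otimes H^*(\gr K)$ we have, up to units,
\[
N(\lambda_j)=\lambda_{j+1}\pm v^{-1}dv\,e_{j+1},\qquad N(e_j)=e_{j+1}-v^{1-p}e_j^p.
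\]
Together with $\lambda_0$ and $e_1$, these elements arise from the original generators by a triangular change of variables. So the products $m_iN(m)$, with $m$ a monomial, form a basis over $H^*(C)[v^{-1}]$. This settles the upper row.

For the lower row, we begin with the modules $S^iV_C$; compare Almkvist and Fossum \cite{af}. Since $V_C\cong\F[C]/\F$, there are exact sequences
\[
0\to S^{i-1}\F[C]\to S^i\F[C]\to S^iV_C\to0.
\]
The module $S^i\F[C]$ is free if $p\nmid i$, and it is the sum of $\F$ and a free module otherwise. Hence, in the stable category of $C$, the module $S^iV_C$ is $\F$ if $i\equiv0$, is $\F[1]$ if $i\equiv1$, and is zero in the other cases.

We claim that $m_i:\F[-2j-\varepsilon]\to S^iV_C$ is an isomorphism in this category. By periodicity, it is enough to see that it is not zero. This is clear for $i=0$. In general, let $C^\vee=\mathrm{Hom}(C,\mu_p)\subset PT_C$. The inverse image of $C\times C^\vee$ in $U(1)^C\rtimes C$ is not abelian. So $\lambda_0$ restricts to $v\,dx-x\,dv$ for a generator $dx$ of $H^1(C^\vee)$, and $e_1$ restricts to $v^px-vx^p$. Thus the restriction of $m_i$ has the nonzero component $\pm(dv)^\varepsilon v^jx^i$ in $H^*(C)\otimes H^{2i}(C^\vee)$. A class coming from $H^*(C;R_{i-1}(PT_C))$ has no such component. This proves the claim.

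Now let $V'=\bigoplus_{c\in C}cV_{\Gb}$, the kernel of $V_\Gamma\to V_C$. Filter $S^aV_\Gamma$ by the submodules $F_i=S^{a-i}V'\cdot S^iV_\Gamma$, so that
\[
F_i/F_{i-1}=S^{a-i}V'\otimes S^iV_C.
\]
Up to summands induced from $\Gb$, the module $S^{a-i}V'$ is $N(S^bV_{\Gb})$ if $a-i=pb$, and is zero if $p\nmid a-i$. The summand of the lower row indexed by $i$ maps to $F_i$. By the naturality in Lemma~\ref{filtration}, its map to $F_i/F_{i-1}$ is the inclusion of $N(S^bV_{\Gb})$ tensored with the class $m_i$ for $C$. After inverting $v$, these maps are equivalences and the remaining quotients $F_i/F_{i-1}$ vanish. So the lower row is an equivalence as well.
\end{proof}

By Lemma~\ref{chart}, there are maps $\iota:N\E_b(\Gb)\to\E_a(\Gamma)$ over $D(v)$, one for each summand, such that $1=\sum\iota N(1)$. By \eqref{artin} and $dv^2=0$, for $l\geq1$ every $l$-product $\phi$ is an $H^*(\Gamma)[v^{-1}]$-linear combination of norms of $(l-1)$-products for $\Gb$. Therefore, in $H^*(D(v);\E_a)$ we can write
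\begin{equation}\label{expansion}
\phi=\sum g\cdot\iota N(\overline\phi),
\end{equation}
where each $g$ is in $H^*(\Gamma)[v^{-1}]$ and each $\overline\phi\in H^{l-1}(\Gb;\E_b(\Gb))$ is the image of an $(l-1)$-product, with $b\leq a/p$.

Finally, we stratify $\A_\Gamma$. Let $U_r$ be the complement of the union of the subspaces $\A_B$, where $B\subset\Gamma$ has rank less than $r$. Thus $U_0=\A_\Gamma$ and $U_1=\A_\Gamma\setminus0$. The set $U_r\setminus U_{r+1}$ is the disjoint union of the closed subsets $B^\circ=\A_B\cap U_r$ of $U_r$, where $B$ has rank $r$.

For a real number $a\geq0$, let $t_r(a)$ be the least $l\geq0$ such that every $l$-product is zero in $H^*(U_r;\E_b(\Gamma))$ for all $\Gamma$ and all $b\leq a$. We put $t_r(a)=\infty$ if there is no such $l$. For $a<1$ we have $t_r(a)=0$.

\begin{lemma}\label{estimates}
The numbers $t_r(a)$ satisfy
\begin{itemize}
\item[(1)] $t_0(a)\leq\max\{t_1(a),\;2a/p+1\}$,
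\item[(2)] $t_r(a)\leq\sum_{s\geq r,\;p^s\leq a}\bigl(s+t_0(a/p^s)\bigr)$,
\item[(3)] $t_1(a)\leq\max\{2a/p^2+3,\;2t_2(a),\;2t_1(a/p)+2\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{les} and \eqref{amplitude}.

For (2), let $B\subset\Gamma$ have rank $s$. We claim that $B^\circ$ has an open neighbourhood $U$ such that, for all $b\leq a$, every $(s+t_0(a/p^s))$-product is zero in $H^*(U;\E_b)$, and such that these rings are zero if $p^s>a$.

For $s=0$, take $U=\A_\Gamma$. For $s>0$, write $\Gamma=C\times\Gb$ with $C\subset B$, and put $\overline B=B\cap\Gb$. Then $B^\circ\subset D(v)$, and $\rho(B^\circ)\subset\overline B{}^\circ$ by \eqref{preimage}. By induction, the claim holds for $\overline B$ and $a/p$ with some neighbourhood $\overline U$. By Lemma~\ref{chart} and \eqref{expansion}, it holds for $B$ and $a$ with $U=\rho^{-1}\overline U$.

By excision, $H^*_{\A_B}(U_s;\E_b)$ is a module over $H^*(U;\E_b)$. We now obtain (2) by descending induction from the exact sequences
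\[
\bigoplus_{\mathrm{rank}\,B=s}H^*_{\A_B}(U_s;\E_b)\to H^*(U_s;\E_b)\to H^*(U_{s+1};\E_b).
\]

For (3), let $l=l'+l''$, where
\[
l',\,l''\geq\max\{t_2(a),\;t_1(a/p)+1\},\qquad l-2>2a/p^2.
\]
Let $\phi'$ be an $l'$-product and $\phi''$ an $l''$-product, and let $b\leq a$. We have to show that $\phi'\phi''=0$ in $H^*(U_1;\E_b)$. Put $F=\A_\Gamma\setminus U_2$. Since $\phi''$ vanishes on $U_2$, it is the image of a class $\xi\in H^*_F(U_1;\E_b)$. The set $F\cap U_1$ is a disjoint union of punctured lines, each contained in some chart $D(v)$. By excision, it suffices to prove that $\phi'\xi=0$ in $H^*_F(D(v);\E_b)$ for each chart.

Write $\phi''=\sum g\cdot\iota N(\overline\phi)$ as in \eqref{expansion}. Since $l''-1\geq t_1(a/p)$, each $\overline\phi$ is the image of a class
\[
\overline\xi\in H_0^{l''-1}(\A_{\Gb};\E_{b'}(\Gb)),\qquad b'\leq a/p.
\]
By \eqref{preimage}, we have $\rho^{-1}(0)=F\cap D(v)$. So $\xi'=\sum g\cdot\iota N(\overline\xi)$ is a class in $H^*_F(D(v);\E_b)$, and it has the same image as $\xi$ in $H^*(D(v);\E_b)$. By \eqref{les}, the difference $\xi-\xi'$ comes from $H^*(D(v)\cap U_2;\E_b)$. As $l'\geq t_2(a)$, it is annihilated by $\phi'$.

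On the other hand, $\phi'\xi'$ is a linear combination of classes $\iota N(\overline\phi{}'\,\overline\xi)$, where $\overline\phi{}'$ is an $(l'-1)$-product for $\Gb$. The class $\overline\phi{}'\,\overline\xi$ has degree $l-2>2b'/p$, so it is zero by \eqref{amplitude}. Hence $\phi'\xi=0$.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{nonvanishing}}]
We first show that $t_0(a)\leq3a$, by induction on the integer part of $a$. This is clear for $a<1$. For $a\geq1$, part (2) of Lemma~\ref{estimates} and the inductive hypothesis give $t_1(a)\leq a+3a/(p-1)\leq3a$, and part (1) completes the step.

Put $c_r=\limsup_{a\to\infty}t_r(a)/a$, so that $c_0$ is finite. The sum in (2) has $O(\log a)$ terms. Hence
\[
c_r\leq\frac{c_0}{p^{r-1}(p-1)}\qquad(r\geq1).
\]
In particular $c_1\leq c_0/2$, and (1) gives $c_0\leq2/p$. It follows that both $c_2$ and $c_1/p$ are at most $2/(p^2(p-1))\leq1/p^2$. Now (3) gives $c_1\leq2/p^2$. Since $H^*(U_1;\E_a)=\Ht^*(\Gamma;\E_a)$, the proposition follows.
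\end{proof}

\section{Groups with fundamental group $\Z/p$}

It remains to find a class which is killed by Proposition~\ref{relation} and whose weight is small enough for Proposition~\ref{nonvanishing}. For a power $q$ of $p$, put
\[
i=(p^2+p-1)q,\quad j=(p^3+p^2)q,\quad r=(p^3+p-1)q,\quad l=2(p^2+1)q.
\]

\begin{lemma}\label{identity}
We have $\wp^j(e_1^i)=e_1^r$ in $H^*(K(\Z,3))$.
\end{lemma}

\begin{proof}
By taking $q$-th powers, we may assume $q=1$. By \eqref{power},
\[
\wp(e_1^{p^2+p-1})=(e_1^{p^2}+e_2^{p^2}+e_1^{p^3})\cdot\wp(e_1^{p-1}).
\]
The three terms of the first factor are the values of $\wp^0$, $\wp^{p^3}$ and $\wp^{p^3+p^2}$ on $e_1^{p^2}$. In the second factor, $\wp^t(e_1^{p-1})=0$ for $t\geq p^2$. So the only contribution to $\wp^{p^3+p^2}$ is $e_1^{p^3}e_1^{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main2}}]
The monomial $e_1^r$ has weight $pr$. The ratio
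\[
\theta=\frac{l}{pr}=\frac{2(p^2+1)}{p^4+p^2-p}
\]
is independent of $q$ and greater than $2/p^2$. Fix $q$ so large that $pr\geq a_0$ in Proposition~\ref{nonvanishing}.

Let $\Gamma=\Gamma_1\times\Gamma_2$, where $\Gamma_1$ has rank $(p+1)i+1$ and $\Gamma_2$ has rank $l$. Let $\phi$ be the product of a basis of $H^1(\Gamma_2)$, and choose $w\in H_l(\Gamma_2)$ with $\langle\phi,w\rangle=1$. We consider
\[
y=w\cdot e_1^r\in\Ht^D(\Gamma;R_{pr}(PT_\Gamma)),\qquad D=2(p+1)r-l-1.
\]
The class $\phi w$ generates $\Ht^{-1}(\Gamma)$, so $\phi$ does not annihilate $w\otimes e_1^r$. By Proposition~\ref{nonvanishing}, the image of $y$ in $\Ht^D(\Gamma;\gr_{pr}R(PT_\Gamma))$ is not zero.

On the other hand, $m=e_1^i$ has weight $pi$ and degree $2pi+2i>2pi+l$. By Proposition~\ref{relation} and Lemma~\ref{identity}, the image of $y$ in $\Ht^D(\Gamma;R_{p^2i}(PT_\Gamma))$ is zero.

Put $h=\mathrm{rank}\,\Gamma+1$ and $k_0=D+1$. Suppose that $p^h$ divides $n$, and let $\Gamma$ act freely on $X=\{1,\dots,n\}$. We pull $y$ back to $T_X$. By Lemma~\ref{split}, it remains nonzero in $\Ht^D(\Gamma;R_{pr}(T_X))$. Let $b>pr$ be the least integer such that it vanishes in $\Ht^D(\Gamma;R_b(T_X))$. Then $b\leq p^2i$. The nonzero image of $y$ in $\Ht^D(\Gamma;R_{b-1}(T_X))$ is $\delta z$ for some
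\[
z\in\Ht^s(\Gamma;H^{2b}(BT_X)),\qquad s=D-1-2b.
\]
So $z$ is obstructed, and
\[
D>s\geq D-1-2p^2i=2(p^2-2)q-2>0.
\]

For $k\geq k_0$, the maximal torus of $G$ is $T_X\times ST_X^{k-1}$ by \eqref{torus}. By Lemma~\ref{shift}, it has an obstructed class in $\Ht^0$. By Lemmas~\ref{edge}, \ref{stabilizer} and \ref{localization}, some element of $H^*(BT)^W$ is not in the image of $\eta^*$.
\end{proof}

\end{document}
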